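\documentclass[twoside,12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\def\C{\mathbb C}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\cT{\mathcal T}
\def\cW{\mathcal W}
\def\cX{\mathcal X}
\def\g{\mathfrak g}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\ff{\mathfrak f}
\def\fr{\mathfrak r}
\def\bG{\overline{\Gamma}}
\def\ab{\operatorname{ab}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\Tor{\operatorname{Tor}}
\def\Rep{\operatorname{Rep}}
\def\Sym{\operatorname{Sym}}
\def\gr{\operatorname{gr}}
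\def\im{\operatorname{im}}
\def\rk{\operatorname{rank}}
\def\sgn{\operatorname{sgn}}

\title[The local structure of finite W-algebras]
{On the local structure of finite W-algebras at 1-dimensional representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification}: 17B35, 17B08, 16T05.}

\begin{document}

\begin{abstract}
Let $V$ be a 1-dimensional representation of a finite $W$-algebra $U(\g,e)$ whose
primitive ideal in $U(\g)$ is multiplicity free and maximal. Every nilpotent orbit
has such a representation, coming from a unipotent ideal. We prove that the
completion of $U(\g,e)$ at $V$ is the completed braided symmetric algebra of a
Yetter--Drinfeld module over a quotient of the component group of $e$.
This describes the whole block of finite dimensional modules containing $V$. It also
shows, in all types, that the scheme of 1-dimensional representations is formally at $V$ a
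reduced union of linear subspaces. For the orbits $G_2(a_1)$, $F_4(a_3)$ and $E_8(a_7)$
we obtain the rings of components of Hurwitz spaces for $S_3$, $S_4$ and $S_5$, and we
determine the largest commutative quotient of $U(\g,e)$. For $E_8(a_7)$ its spectrum
consists of 25 planes and 6 lines.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra with adjoint group $G$, and let $e$ be an
element of a nilpotent orbit $\cO \subseteq \g$. The finite $W$-algebra $\cW = U(\g,e)$
of \cite{Pr1} governs the primitive ideals of $U(\g)$ with associated variety
$\overline\cO$, and its 1-dimensional representations account for the quantizations of
$\cO$ and of its covers. Our aim is to describe both the scheme of these representations
and the noncommutative algebra $\cW$ itself, near the point where the known families
meet. The description holds for every orbit in every type.

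We first fix notation. Choose an $\mathfrak{sl}_2$-triple $(e,h,f)$, let $Q$ be its
centralizer in $G$, and put $\Gamma := Q/Q^\circ$. Let $\cW^{\ab}$ be the largest
commutative quotient of $\cW$ and let $\cE := \operatorname{Spec}\cW^{\ab}$. The group
$Q$ acts on $\cW$, and $\Gamma$ acts on $\cE$. By \cite{Lo1}, the $\Gamma$-orbits of finite
dimensional simple $\cW$-modules correspond bijectively to the primitive ideals with
associated variety $\overline\cO$. The points of $\cE^\Gamma$ correspond to the
multiplicity free ones.

Here is what is known about $\cE$. Premet related its components to the sheets of
$\g$ in \cite{Pr2}, and the question of whether $\cW^{\ab}$ is reduced goes back to
that paper. He completed the proof that $\cE^\Gamma \neq \varnothing$ in \cite{Pr3}.
For all but seven induced orbits, Premet and Topley \cite{PT} showed that
$\cE^\Gamma$ is an affine space, and that so is $\cE$ if $e$ lies in a single sheet.
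When $e$ lies in several sheets, $\cE$ is reducible. Brown and Goodwin \cite{BrG} found its
components by computer in rank at most 4 and in type $E_6$. In classical types,
Topley \cite{To} determined the dimensions of the components and proved that $\cW^{\ab}$ is
reduced, using Yangian-type presentations. Less is known about extensions between finite
dimensional $\cW$-modules; see \cite{Pe} for the minimal orbit.

Every $\cE$ has a distinguished point. The cover $\widetilde\cO := G/(G^e)^\circ$ has a
canonical quantization $\cA_0$, and the kernel of $U(\g) \to \cA_0$ is a {\em unipotent
ideal} in the sense of \cite{LMM}. This ideal is multiplicity free, and it is maximal by
\cite{LMM,MM}. We call the corresponding point of $\cE^\Gamma$ the {\em unipotent point}.
For each subgroup $K \subseteq \Gamma$ the algebra $\cA_0^K$ quantizes $\widetilde\cO/K$,
so this is where the families of quantizations used in the orbit method of \cite{Lo2}
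come together.

A {\em Yetter--Drinfeld module} over a finite group $\bG$ is a finite dimensional
$\bG$-module with a grading $T = \bigoplus_{g \in \bG} T_g$ such that
$aT_g = T_{aga^{-1}}$ for all $a,g \in \bG$. Its braiding $c$ is given by
$c(x \otimes y) = g(y) \otimes x$ for $x \in T_g$ and $y \in T$. The {\em braided symmetric
algebra} $S(T)$ is generated by $T$ subject to the relations
\begin{equation} \label{e:braided}
xy = g(y)\,x \qquad (x \in T_g,\ y \in T).
\end{equation}
We write $\widehat S(T)$ for its completion with respect to degree. Our main result is the following.

\begin{Theorem} \label{T:main}
Let $V \in \cE^\Gamma$, and suppose that the corresponding ideal $J$ of $U(\g)$ is maximal.
Let $\m \subseteq \cW$ be the annihilator of $V$, and put $T := \m/\m^2$ and
$\widehat\cW := \varprojlim \cW/\m^k$. Then $Q$ acts on $\widehat\cW$ through a quotient
$\bG$ of $\Gamma$, over which $T$ is canonically a Yetter--Drinfeld module. Each $g\in\bG$ acts
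trivially on $T_g$, and there is a $\bG$-equivariant isomorphism of algebras
$$
\widehat\cW \cong \widehat S(T).
$$
For every $e$ the unipotent point satisfies the hypothesis, and there $\bG = \Gamma$.
\end{Theorem}

For instance, if $\Gamma$ is trivial then $\widehat\cW$ is a commutative power series ring.
In general, the theorem determines two blocks of representations. The simple
objects of the second are known for unipotent $J$ from \cite{LMM}.

\begin{Corollary} \label{C:block}
In the setting of Theorem~\ref{T:main}, the category of finite dimensional $\cW$-modules with the same
generalized central character as $V$ is equivalent to that of finite dimensional nilpotent
$S(T)$-modules. The category of Harish-Chandra bimodules for $G$ killed on both sides by a
power of $J$ is equivalent to that of finite dimensional nilpotent $\bG$-equivariant right $S(T)$-modules.
\end{Corollary}

For a subgroup $K \subseteq \bG$, let $L_K \subseteq T^*$ be the space of $K$-invariant
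functionals that vanish on $T_g$ for all $g \notin K$.

\begin{Theorem} \label{T:reduced}
In the setting of Theorem~\ref{T:main}, the formal neighbourhood of $V$ in $\cE$ is
isomorphic to that of $0$ in the reduced scheme $\bigcup_K L_K$. In particular, $\cE$ is
reduced at $V$ and $\cE^\Gamma$ is smooth at $V$. Moreover, $V$ is isolated in $\cE$ if and only if
$J^2 = J$.
\end{Theorem}

This accounts for the patterns in \cite[Section~4]{BrG}. If $\bG$ has order 2, then the model consists of
two subspaces, one of them fixed pointwise, meeting in the fixed space of the other.
All their examples with $|\Gamma| = 2$ have this form, except for $C_3(a_1)$, where
$\cE$ is disconnected. For three orbits, including those with the largest symmetric component groups, we can pass from the
local statement to a global one.

\begin{Theorem} \label{T:Sn}
Let $\cO$ be $G_2(a_1)$, $F_4(a_3)$ or $E_8(a_7)$, so that $\Gamma = S_n$ with $n = 3$, $4$ or $5$.
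At the unipotent point, $T$ has a basis $x_s \in T_s$ indexed by the transpositions and
permuted by conjugation. There is an $S_n$-equivariant isomorphism
$$
\cW^{\ab} \cong \C[t_{ij} = t_{ji} \mid 1 \le i < j \le n]\big/\big(t_{ij}(t_{ik} - t_{jk}) \mid i,j,k \text{ distinct}\big).
$$
This ring is reduced. The components of $\cE$ are linear, and are indexed by the set partitions of
$\{1,\dots,n\}$ with at most one singleton. The dimension of a component is the number of blocks that are not singletons.
\end{Theorem}

For $n = 3$ we recover the 4 lines, and for $n=4$ the 3 planes and 5 lines, found in \cite{BrG}.
For $E_8(a_7)$ we obtain 25 planes and 6 lines. In these cases $S(T)$ is the ring of
components of Hurwitz spaces of simply branched covers from \cite[Section~3]{EVW}.
The commutative equations above also occur in Seguin's work \cite{Se} on Hurwitz spaces.

The proof of Theorem~\ref{T:main} has two halves. First, maximality of $J$ forces a Harish-Chandra bimodule
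in the block to be determined by its restriction to $\cW$ on one side. The action on the other side
then gives the grading and the relations \eqref{e:braided}. Secondly, we show that $\Ext_\cW(V,V)$ lies
in a finite dimensional Hopf superalgebra. Any further relation would give a nonzero element
that is not nilpotent. The models for this step are Hopf's theorem on $H^*(\g)$, which is the case $e = 0$, and
the Hopf structure on the homology of a local ring \cite{As}. The calculations with
skew-primitive elements are standard in the theory of Nichols algebras \cite{HS}. The use of tensor
categories of Harish-Chandra bimodules follows \cite{Lo1,LO}.

Our method says nothing about points whose primitive ideal is not maximal. So we do not
settle whether $\cW^{\ab}$ is globally reduced for the other exceptional orbits.

The paper is arranged as follows. Section~\ref{S:background} collects the facts on
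Harish-Chandra bimodules that we use. The two halves of the proof of Theorem~\ref{T:main} occupy
Sections~\ref{S:braided} and~\ref{S:hopf}. In Section~\ref{S:Sn} we identify $T$ and $\cW^{\ab}$ for the three orbits
above. In Section~\ref{S:scheme} we deduce Theorems~\ref{T:reduced} and~\ref{T:Sn}.

\section{Background on Harish-Chandra bimodules} \label{S:background}

Write $U := U(\g)$ and let $Z$ be its centre. For standard facts on bimodules and
primitive ideals we refer to \cite{BeG,Ja}, and for monoidal categories to \cite{EGNO}.

\subsection{Projective bimodules}
Let $\cH$ be the category of finitely generated $U$-bimodules on which the adjoint action of
$\g$ integrates to a rational action of $G$. Equivalently, these are the finitely generated
$G$-equivariant right $U$-modules. The category $\cH$ is monoidal under $\otimes_U$.

For a finite dimensional $G$-module $E$, let $P_E := E \otimes U$, with $\g$ acting diagonally
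on the left and on the second factor on the right. The $P_E$ are projective, every object of
$\cH$ is a quotient of one, and $P_E \otimes_U P_{E'} = P_{E \otimes E'}$.

Let $I$ be an ideal of $U$. Splittings can be averaged over $G$. Hence an object of $\cH$ that is a
projective right $U/I$-module is projective among the objects $M$ with $MI = 0$.
Taking $I = 0$, we see that every object of $\cH$ has a finite projective resolution.

If $M\in\cH$ is killed on the right by an ideal of finite codimension in $Z$, then $M$ has finite
length and is the direct sum of its generalized eigenspaces for the left action of $Z$.
The left and right annihilators of a simple object are primitive, and they have the same
associated variety as the object.

\begin{Lemma} \label{L:pivotal}
The monoidal category of projective objects of $\cH$ is rigid and pivotal. Hence so is
its bounded homotopy category, which is $D^b(\cH)$.
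\end{Lemma}

\begin{proof}
The functor $E \mapsto P_E$ is monoidal, so $P_{E^*}$ is both a left and a right dual of $P_E$.
The pivotal structure of $\Rep G$ will give one here if the left and right transposes of
every morphism $P_E \to P_{E'}$ agree. Such a morphism is a $G$-invariant element
$\sum \phi_i \otimes u_i$ of $\Hom(E,E') \otimes U$. Write $u \mapsto \sum u' \otimes u''$ for the coproduct of $U$.
Then the two transposes are
$$
\sum u_i' \circ \phi_i^* \otimes u_i'' \qquad\text{and}\qquad \sum \phi_i^* \circ u_i' \otimes u_i''.
$$
Regard $D := \sum \phi_i^* \otimes u_i$ as a distribution supported at the identity of a compact form
$G_c$ of $G$. It takes values in $\Hom(E'^*,E^*)$ and is equivariant for conjugation. The two transposes are
the products $k \circ D$ and $D \circ k$, where $k$ is the variable in $G_c$. A smooth equivariant
function satisfies $D(k) = D(kkk^{-1}) = k \circ D(k) \circ k^{-1}$. Our $D$ is a limit of such functions,
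namely its convolutions with a conjugation invariant approximate identity. So the transposes agree.
The structure passes to direct summands and to bounded complexes.
\end{proof}

\subsection{Losev's functor}
We use the following results of \cite[Theorems 1.2.2 and 1.3.1, \S\S3.3--3.5]{Lo1}; see also \cite{Gi}.
\begin{itemize}
\item[(L1)] There is an exact monoidal functor $M \mapsto M_\dagger$ from $\cH$ to $Q$-equivariant
$\cW$-bimodules, with $U_\dagger = \cW$. It respects both actions of $Z$, which is identified with the centre of $\cW$.
Equivariance includes the condition that $\operatorname{Lie} Q \subseteq \cW$ acts by commutators.
\item[(L2)] If the associated variety of $M$ lies in $\overline\cO$, then $\dim M_\dagger$ is the
multiplicity of $M$ along $\cO$. As a $Q$-module, $M_\dagger$ is the restriction of $\gr M$ to the Slodowy slice.
On the category of such $M$, modulo those supported on the boundary of $\cO$, the functor is
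fully faithful and its image is closed under subquotients.
\item[(L3)] If $V \in \cE^\Gamma$ has annihilator $\m$ and corresponds to the ideal $J$, then $J_\dagger = \m$.
\end{itemize}
A bimodule with left and right duals is projective on both sides. So, by (L1), $P_\dagger$ is a
projective right $\cW$-module whenever $P$ is projective in $\cH$.

\subsection{The block of a maximal ideal}
From now on $V$, $J$, $\m$ and $T$ are as in Theorem~\ref{T:main}, and $\psi$ is the central character of $J$.
Let $\cH_k$ be the full subcategory of those $M \in \cH$ such that $MJ^k = 0$ and $Z$ acts on the left with
generalized character $\psi$. It is closed under $\otimes_U$.

Let $M \in \cH_k$ be simple. Its right annihilator is $J$. Its left annihilator has central character $\psi$, so
it lies in the unique maximal ideal $J$ with that central character. The two have the same associated
variety, so they are equal. Thus no nonzero object of $\cH_k$ is supported on the boundary of $\cO$, and
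$M \mapsto M_\dagger$ is fully faithful on $\cH_k$.

\begin{Lemma} \label{L:semisimple}
Every object of $\cH_1$ is killed by $J$ on both sides. There is a quotient $\bG$ of $\Gamma$
such that $M \mapsto M_\dagger$ is a monoidal equivalence $\cH_1 \to \Rep\bG$.
\end{Lemma}

\begin{proof}
Let $\cH_1'$ consist of the objects killed by $J$ on both sides. For such $M$, the bimodule $M_\dagger$ is a
bimodule over $\cW/\m = \C$, so it is just a $\Gamma$-module. By (L2), $\cH_1'$ is equivalent to a full monoidal
subcategory of $\Rep\Gamma$ closed under subquotients. This subcategory is $\Rep\bG$ for some quotient $\bG$.
In particular $\cH_1'$ is rigid, so its objects are projective right $U/J$-modules. They are therefore
projective in $\cH_1$. All simple objects of $\cH_1$ lie in $\cH_1'$, so $\cH_1$ is semisimple and equal to $\cH_1'$.
\end{proof}

We write $B_\rho$ for the object of $\cH_1$ corresponding to $\rho \in \Rep\bG$.
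As $Q$ is reductive, it acts through $\bG$ on $M_\dagger$ for every $M \in \cH_k$. This applies to
$(U/J^k)_\dagger = \cW/\m^k$, which we denote by $\cW_k$.

\begin{Lemma} \label{L:unipotent}
The kernel $J$ of $U \to \cA_0$ is a multiplicity free maximal ideal with associated variety $\overline\cO$, and for it $\bG = \Gamma$.
\end{Lemma}

\begin{proof}
Maximality is \cite[Theorem~5.0.1]{MM}. By \cite{LMM}, $\cA_0$ is an object of $\cH$ with
$\gr\cA_0 = \C[\widetilde\cO]$, and the action of $\Gamma$ by deck transformations lifts to $\cA_0$ and fixes the
image of $U$. So $U/J$ has associated variety $\overline\cO$ and embeds in $\cA_0^\Gamma$, which has
multiplicity 1. Finally $\cA_0 \in \cH_1$, and by (L2) the $Q$-module $(\cA_0)_\dagger$ is the space of functions on the fibre of
$\widetilde\cO$ over $e$. This is the regular representation of $\Gamma$.
\end{proof}

\section{Braided commutativity} \label{S:braided}

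In this section we construct a surjection $\widehat S(T) \to \widehat\cW$. For $\rho \in \Rep\bG$, let
$M_\rho$ be the $\bG$-equivariant right $\cW_k$-module $\rho \otimes \cW_k$.

\begin{Proposition} \label{P:oneside}
The functor $M \mapsto M_\dagger$, followed by forgetting the left action, is an equivalence from $\cH_k$ to the
category of finite dimensional $\bG$-equivariant right $\cW_k$-modules.
\end{Proposition}

\begin{proof}
Call this functor $\Psi$. It is exact and faithful. The $\psi$-components of the bimodules $P_E/P_EJ^k$ are
projective in $\cH_k$, and every object of $\cH_k$ is a quotient of one. The functor $\Psi$ sends them to summands of
$(P_E)_\dagger \otimes_\cW \cW_k$, which are projective $\cW_k$-modules.

Let $\rho$ be irreducible and let $P$ be the projective cover of $B_\rho$ in $\cH_k$. Then $P/PJ$ is semisimple by
Lemma~\ref{L:semisimple}, so it is $B_\rho$. Thus $\Psi P$ is projective over the local algebra $\cW_k$, and
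$\Psi P/(\Psi P)\m = \rho$. Hence $\Psi P \cong M_\rho$. For $M \in \cH_k$ the map
$\Hom(P,M) \to \Hom(\Psi P,\Psi M)$ is injective. Both spaces have dimension equal to the multiplicity of $B_\rho$ in $M$, so it is bijective.
The modules $M_\rho$ are projective generators of the target category, so $\Psi$ is an equivalence.
\end{proof}

Each equivariant right $\cW_k$-module therefore has a unique left $\cW$-action making it isomorphic to
$M_\dagger$ for some $M \in \cH_k$. We call this the {\em canonical} left action. Every morphism of
equivariant right modules commutes with the canonical left actions.

\begin{Proposition} \label{P:grading}
There are algebra gradings $\cW_k = \bigoplus_{g \in \bG} \cW_{k,g}$, compatible as $k$ varies, such that $\m/\m^k$ is graded and
$a\cW_{k,g} = \cW_{k,aga^{-1}}$. Write $p_g$ for the projections. The canonical left action on $M_\rho$ is
\begin{equation} \label{e:left}
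x \cdot (v \otimes w) = \sum_{g \in \bG} gv \otimes p_g(x)w.
\end{equation}
Moreover, $xy = g(y)x$ for all $x \in \cW_{k,g}$ and $y \in \cW_k$.
\end{Proposition}

\begin{proof}
For $x \in \cW$, the map $\rho \to \rho \otimes \cW_k$ given by $v \mapsto x \cdot (v \otimes 1)$ is natural in $\rho$.
So \eqref{e:left} holds for unique linear maps $p_g : \cW \to \cW_k$. Since \eqref{e:left} is an equivariant
action, we have
$$
p_g(xy) = \sum_{ab = g} p_a(x)p_b(y), \qquad a(p_g(x)) = p_{aga^{-1}}(a(x)).
$$
Taking $\rho$ trivial shows that $\sum_g p_g$ is the quotient map. The projections of $M_\rho$ onto the corresponding
modules for smaller $k$ commute with the left actions, so the $p_g$ are compatible as $k$ varies. For $k = 1$ the left
action kills $\m$, so $p_g(\m) \subseteq \m/\m^k$. Hence $p_g(\m^k) = 0$, and we may regard $p_g$ as an endomorphism of $\cW_k$.

The bimodule $M_\rho \otimes_\cW M_\sigma$ comes from $\cH_k$, so its left action is canonical. As an
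equivariant right module it is $M_{\rho \otimes \sigma}$. Comparing the two formulas for the left action gives
$$
\sum_{g,a} gv \otimes av' \otimes p_a p_g(x) = \sum_g gv \otimes gv' \otimes p_g(x).
$$
So the $p_g$ are orthogonal idempotents, and they define the required grading.

Finally, take $\rho = \cW_k$. Multiplication $M_\rho \to \cW_k$ is a morphism of equivariant right modules, so it
commutes with the left actions. Applying this to $y \otimes 1$ gives $xy = \sum_g g(y)p_g(x)$.
\end{proof}

In particular $T$ is a Yetter--Drinfeld module. These modules form a semisimple category, so we can choose
compatible graded equivariant sections $T \to \m/\m^k$. They define an equivariant surjection
\begin{equation} \label{e:surj}
\widehat S(T) \twoheadrightarrow \widehat\cW.
\end{equation}

\section{The absence of further relations} \label{S:hopf}

We now prove that \eqref{e:surj} is injective. Relations in $\widehat\cW$ are detected by the degree 2
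part of the Yoneda algebra $B := \Ext^\bullet_\cW(V,V)$, so our task is to bound this space.
Tensor products of complexes and of graded vector spaces follow the Koszul sign rule.

\subsection{A fibre functor}
Let $\cC \subseteq D^b(\cH)$ be the full triangulated subcategory generated by $U$ and $\cH_1$. We represent its
objects by bounded complexes of projectives. For $M,M' \in \cH_1$, the bimodules $\Tor_i^U(M,M')$ are killed by
$J$ on both sides, so $\cC$ is closed under tensor products. The cohomology of one dual of $M$ is
$\Ext_U(M,U)$, computed with left modules, and is killed by $J$ on the left. That of the other dual is killed by $J$ on the right.
The duals are isomorphic by Lemma~\ref{L:pivotal}, so they lie in $\cC$. Thus $\cC$ is rigid and pivotal.

For a complex $N$ of projectives, write $N \cdot X := N_\dagger \otimes_\cW X$. This preserves quasi-isomorphisms in $X$.
If $P$ is projective, then $P \cdot V = (P/PJ)_\dagger$. By Lemma~\ref{L:semisimple} its $\psi$-component is killed by $\m$, so this component is
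$V \otimes F_0(P)$, where $F_0(P) := \Hom_\cW(V, P \cdot V)$ is a $\bG$-module. Let $F(N)$ be the cohomology of the complex $F_0(N)$.

For $N \in \cC$ the inclusion $V \otimes F_0(N) \to N \cdot V$ is a quasi-isomorphism. Indeed, this is clear for $U$.
It holds for a resolution of $M \in \cH_1$ because $\m$ kills $\Tor^\cW_i(M_\dagger,V)$. Hence
\begin{equation} \label{e:split}
N \cdot V \cong V \otimes F(N)
\end{equation}
in the derived category of $\cW$-modules, naturally in $N$. Now let $M\in\cC$. Applying $M \cdot (-)$ to the inclusion and taking $\psi$-components gives a quasi-isomorphism
$F_0(M) \otimes F_0(N) \to F_0(M \otimes_U N)$. It sends $\alpha \otimes \beta$ to $(M \cdot \beta) \circ \alpha$, so it is associative.
Thus $F$ is a monoidal functor from $\cC$ to finite dimensional graded vector spaces.

Let $H$ be the algebra of graded natural endomorphisms of $F$. It receives homomorphisms from $\C\bG$ and, through
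the variable $V$ in $N \cdot V$, from $B$.

\begin{Proposition} \label{P:hopf}
The algebra $H$ is a finite dimensional graded Hopf superalgebra with the following properties.
\begin{enumerate}
\item Multiplication $B \otimes \C\bG \to H$ is bijective. The elements of $\bG$ are group-like, and they act on $B$ by conjugation
in the natural way.
\item We have $\Delta(B) \subseteq B \otimes H$. For $b \in B^i$, write the component of $\Delta(b)$ in $B^i \otimes H^0$ as $\sum_g b_g \otimes g$.
Then $b \mapsto b_g$ defines a $\bG$-grading of $B$. Under $B^1 = T^*$ we have $B^1_g = (T_g)^*$.
\item There is a central element $z \in \bG$ such that the antipode $\mathsf S$ satisfies $\mathsf S^2(a) = zaz^{-1}$ for all $a \in H$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $R \in \cH_1$ correspond to the regular representation. For projective $P$, Lemma~\ref{L:semisimple} gives
$$
\Hom_\cH(P,R) = \Hom_{\bG}(F_0(P),R_\dagger) = F_0(P)^*.
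$$
So $F(N)^* = \Hom^\bullet_\cC(N,R)$. By Yoneda's lemma,
$H^i$ is dual to $F^{-i}(R) = R_\dagger \otimes \Tor_i^\cW(V,V)$. Thus $H$ is finite dimensional, is zero in negative degrees,
and has $\dim H^i = |\bG|\dim B^i$. The group $\bG$ acts on $F(R)$ diagonally, and $B$ acts on its second factor.
The action map $B^i \otimes \Tor_i^\cW(V,V) \to \Tor_0^\cW(V,V) = \C$ is a perfect pairing. So $B^i \otimes \C\bG$ acts faithfully on $F(R)$, and it is
isomorphic to $H^i$ by dimension.

Again by Yoneda's lemma, the graded natural endomorphisms of $(M,N) \mapsto F(M) \otimes F(N)$ form $H \otimes H$. The action of $H$ on
$F(M \otimes_U N)$ thus defines a coproduct $\Delta$, and its action on $F(U) = \C$ defines a counit. These make $H$ a
bialgebra in which $\bG$ is group-like. Since $H^0 = \C\bG$ is a Hopf algebra, $H$ has an antipode. This proves (1).

For $b \in B$, the morphism $N \cdot b$ is by \eqref{e:split} an element of $B \otimes \End F(N)$. This element gives the action of $b$
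on $F(M) \otimes F(N)$, so $\Delta(B) \subseteq B \otimes H$. Coassociativity and the counit axiom show that we obtain a grading.

To identify it in degree 1, let $x \in B^1$ be the class of an extension $0 \to V \to V_x \to V \to 0$.
Let $N$ be a projective resolution of the object of $\cH_2$ corresponding to $M_\rho = \rho \otimes \cW_2$. Then $F^0(N) = \rho$,
and the component of $N \cdot x$ in $B^1 \otimes \End F^0(N)$ is $\sum_g x_g \otimes g$. By naturality with respect to the augmentation
$N_\dagger \to M_\rho$, this component is also the class of the extension obtained by applying $M_\rho \otimes_{\cW_2} (-)$ to $V_x$.
By \eqref{e:left}, that class is $\sum_g (x \circ p_g) \otimes g$. So $x_g = x \circ p_g$, which proves (2).

The functor $F$ lifts to a monoidal functor from $\cC$ to graded $H$-modules, so it preserves duals. The double dual of an $H$-module
is the same graded space with the action twisted by $\mathsf S^2$. The pivotal structure of $\cC$ is defined on
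complexes and is compatible with shifts. It therefore gives a monoidal automorphism $z \in H^0$ of $F$ with $za = \mathsf S^2(a)z$
for all $a \in H$. Being group-like, $z$ lies in $\bG$. It is central because $\mathsf S^2$ is trivial on $\C\bG$.
\end{proof}

\subsection{Skew-primitive elements}

\begin{Lemma} \label{L:primitive}
Let $H'$ be a quotient of $H$ by a graded Hopf ideal. Suppose that $\xi \in H'$ has degree $i > 0$ and that
$\Delta(\xi) = \xi \otimes g + 1 \otimes \xi$ for some $g \in \bG$. Then $g\xi g^{-1} = z\xi z^{-1}$. If this element equals $(-1)^i\xi$, then $\xi = 0$.
\end{Lemma}

\begin{proof}
We have $\mathsf S(\xi) = -\xi g^{-1}$, so $\mathsf S^2(\xi) = g\xi g^{-1}$. This gives the first claim.
If $g\xi = (-1)^i\xi g$, then $\xi \otimes g$ and $1 \otimes \xi$ commute. The component of $\Delta(\xi^r)$ in bidegree
$(i(r-1),i)$ is then $r\,\xi^{r-1} \otimes g^{r-1}\xi$. If $\xi \ne 0$, it follows by induction that $\xi^r \neq 0$ for all $r$.
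This is impossible as $H'$ is finite dimensional.
\end{proof}

\begin{Proposition} \label{P:bound}
The element $z$ acts trivially on $T$, and each $g$ acts trivially on $T_g$. The space of $z$-invariants in $B^2$ has dimension
at most the rank of $1 - c$ on $T \otimes T$.
\end{Proposition}

\begin{proof}
As $G$ is adjoint, $\Gamma$ is an elementary abelian 2-group or one of $S_3$, $S_4$, $S_5$; see \cite{CM}.
The same is then true of $\bG$, so $z^2 = 1$. Being central, $z$ preserves each $B^i_g$. Every $x \in B^1_g$ satisfies
$\Delta(x) = x \otimes g + 1 \otimes x$. By Lemma~\ref{L:primitive}, $g$ and $z$ act in the same way on $B^1_g$, and
$-1$ is not an eigenvalue. This proves the first sentence.

The ideal of $H$ generated by $H^1$ is a Hopf ideal. Let $\xi \in B^2_g$ be $z$-invariant. Its image in the quotient is skew-primitive,
so it vanishes by Lemma~\ref{L:primitive}. Thus $\xi \in B^2 \cap H^1H^1 = B^1B^1$, and it remains to bound $\dim B^1B^1$.

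For $x \in B^1_g$ and $y \in B^1_a$ we have
$$
\Delta(xy) = xy \otimes ga + 1 \otimes xy + x \otimes g(y)\,g - y \otimes x\,a.
$$
Let $c'$ be the braiding of the Yetter--Drinfeld module $B^1$. Let $u \in B^1 \otimes B^1$ be $\bG$-homogeneous with $c'(u) = u$.
When we sum the formula over the terms of $u$, the last two summands cancel. So the image of $u$ in $B^2$ is skew-primitive.
It is $z$-invariant, so it is zero. Hence $\dim B^1B^1 \le \rk(1-c')$.
By Proposition~\ref{P:hopf}(2), $c'$ is the transpose of $c^{-1}$, so $\rk(1-c') = \rk(1-c)$.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemma~\ref{L:unipotent} and Propositions~\ref{P:grading} and~\ref{P:bound}, only the injectivity of \eqref{e:surj} remains.
Let $\cT$ be the completed tensor algebra of $T$, with maximal ideal $\ff$. Write $\widehat\cW = \cT/\fr$, so that
$\im(1-c) \subseteq \fr \subseteq \ff^2$. Let $\Lambda$ be the space of functionals on $\fr$ that vanish on
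$\ff\fr + \fr\ff + (\fr \cap \ff^k)$ for some $k$.

Pushing out along $\lambda \in \Lambda$ gives a square zero extension of $\widehat\cW$ by $\C$. Its pullback to $\cW$ has a class
in $HH^2(\cW,\C) = B^2$. This defines a $Q$-equivariant linear map $\Lambda \to B^2$, and we claim it is injective.
If $\lambda \ne 0$, then the extension is $\cT/\ker\lambda$. If its class vanishes, then $\cW \to \widehat\cW$ lifts to
a homomorphism $\cW \to \cT/\ker\lambda$. The induced map $\cW_k \to \cT/(\ker\lambda + \ff^k)$ is surjective, because it is
surjective modulo $\ff^2$. But for large $k$ the target has dimension $\dim\cW_k + 1$. This proves the claim.

Since $z$ acts trivially on $\cT$, Proposition~\ref{P:bound} gives $\dim\Lambda \le \rk(1-c)$. The restriction map
$\Lambda \to \im(1-c)^*$ is surjective, as we see from the functionals that factor through $\ff^2/\ff^3$. So it is bijective.
This means that
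$$
\fr = \im(1-c) + \ff\fr + \fr\ff + (\fr \cap \ff^k)
$$
for all $k$. Iterating, we find that $\im(1-c)$ generates the ideal $\fr$ modulo $\ff^k$ for every $k$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:block}]
The ideal $J$ is the only primitive ideal with central character $\psi$ and associated variety $\overline\cO$. As $V$ is
$\Gamma$-stable, it is the only finite dimensional simple $\cW$-module with central character $\psi$.
So the modules in the first statement are those killed by a power of $\m$. The second category is
$\bigcup_k \cH_k$. Now apply Theorem~\ref{T:main} and Proposition~\ref{P:oneside}.
\end{proof}

\section{The orbits \texorpdfstring{$G_2(a_1)$, $F_4(a_3)$ and $E_8(a_7)$}{G2(a1), F4(a3) and E8(a7)}} \label{S:Sn}

Throughout this section $\cO$ is one of these three orbits. They are distinguished, so $Q = \Gamma = S_n$.
Let $\g = \bigoplus \g(j)$ be the grading by $\operatorname{ad} h$. It is even, and
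$\p := \bigoplus_{j \ge 0} \g(j)$ is a maximal parabolic subalgebra. Counting roots gives
\begin{equation} \label{e:dims}
\dim\g^e(2) = \tbinom n2, \qquad \dim\g^e(4) = \tbinom n3, \qquad \dim\g^e(6) = 2\tbinom n4.
\end{equation}
We use two known facts. The Lie algebra $\g^e$ is generated by $\g^e(2)$, by the tables of \cite{dG}.
The fixed scheme $\cE^\Gamma$ is an affine line, by \cite[Theorem~4]{PT} and the tables there.

Let $\cF_d$ denote the Kazhdan filtration of $\cW$, which satisfies $[\cF_a,\cF_b] \subseteq \cF_{a+b-2}$.
By \cite[Theorem~4.6]{Pr1}, $\cW$ has PBW generators $\Theta(x)$ of degree $j+2$ for $x \in \g^e(j)$, and we may take $\Theta$ to be equivariant.
The difference $[\Theta(x),\Theta(y)] - \Theta([x,y])$ is a polynomial in generators of degree smaller than that of the commutator.
So $\cW$ is generated by $\cF_4 \cap \m \cong \g^e(2)$, and this space maps onto $T$.

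\begin{Proposition} \label{P:transp}
Let $V$ be as in Theorem~\ref{T:main}, with $\bG = \Gamma$. Then $T$ has a basis $x_s \in T_s$, indexed by the transpositions and
permuted by conjugation.
\end{Proposition}

\begin{proof}
Let $\n := \bigoplus_{j<0}\g(j)$ and $\n_e := \{x - (e,x) \mid x \in \n\}$, where $(\cdot\,,\cdot)$ is the Killing form. By \cite[\S3.5]{Lo1} we have
$M_\dagger = (M/M\n_e)^{\operatorname{ad}\n}$. So $\cW$ is a subalgebra of $U(\p)$, and $(P_E)_\dagger$ is a
$\cW$-subbimodule of $E \otimes U(\p)$. The multiplication map
\begin{equation} \label{e:tensor}
(P_E)_\dagger \otimes_\cW U(\p) \to E \otimes U(\p)
\end{equation}
is an isomorphism; compare \cite{Go}. Indeed, it is one on associated graded spaces for the Kazhdan filtration, because
$e + \n^\perp$ is the product of $\exp\n$ and the Slodowy slice \cite{GG,Gi}.

Let $\C_t$ be the character of $\p$ on which $h$ acts by $t$. Its restriction $V_t$ to $\cW$ lies in $\cE^\Gamma$.
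The Casimir element $\Omega \in Z$ has image $\Omega_0 + \alpha h + 2e$ in $U(\p)$, where $\Omega_0$ is the Casimir element of $\g(0)$
and $\alpha \in \C$. So $\Omega$ acts on $V_t$ by a polynomial $\omega(t)$ of degree 2. Thus $t \mapsto V_t$ is a
nonconstant map of affine lines, and $V = V_{t_0}$ for some $t_0$.

We claim that $T_g \ne 0$ for some odd permutation $g$. Suppose not. Then $\cW_{k,g} = 0$ for all odd $g$,
so by \eqref{e:left} the two actions of $\Omega$ on $M_{\sgn}$ agree. Choose $E$ such that $P_E$ maps onto $B_{\sgn}$.
By the proof of Proposition~\ref{P:oneside}, $M_{\sgn}$ is a direct summand of the equivariant bimodule $(P_E)_\dagger \otimes_\cW \cW_k$ for every $k$.
Tensor this with $\C[t]/(t-t_0)^k$ and use \eqref{e:tensor}. We find that the determinant of $\Omega - \omega(t)$ on the
sign isotypic component of the $\p$-module $E \otimes \C[t]$ is divisible by $(t-t_0)^k$. So this determinant is zero.

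On the other hand, the element $2e$ raises $h$-eigenvalues and does not affect the determinant. So the determinant is a product of factors
$\omega(t+j) - \omega(t) + \kappa$. Here $j$ and $\kappa$ are the eigenvalues of $h$ and of the Casimir element of
$[\g(0),\g(0)]$ on a simple $\g(0)$-submodule $E'$ of $E$ containing the sign representation of $Q$. Such a factor vanishes
identically only if $j = \kappa = 0$, that is, only if $E'$ is trivial. But $Q$ lies in the connected group $G^h$, so $E'$ is not trivial.
This contradiction proves the claim.

We have $\dim T \le \binom n2$. Every class of odd permutations has at least $\binom n2$ elements, with equality only for
the transpositions and for the 4-cycles in $S_4$. So $T \cong \g^e(2)$ is supported on one such class, and it is induced from a
character of the centralizer. The cotangent space of $\cE^\Gamma$ at $V$ is the space of $\Gamma$-coinvariants of $T$, and it is nonzero. So this
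character is trivial.

It remains to exclude the 4-cycles. A 4-cycle $g$ has three orbits on the set of 4-cycles, so we would have $\dim\g^e(2)^g = 3$.
The fixed subalgebra $\g^g$ contains $(e,h,f)$ and $Q$ is finite. So $\g^g$ is semisimple and $e$ is distinguished in it.
As $g$ has order 4 in $F_4$, the Borel--de Siebenthal classification shows that $\g^g$ has type $A_3 + A_1$.
Hence $e$ is regular in $\g^g$, and $\dim\g^e(2)^g = 2$, a contradiction.
\end{proof}

\begin{Proposition} \label{P:global}
If $V$ is the unipotent point, then $\cW^{\ab} \cong S(T)^{\ab}$ equivariantly.
\end{Proposition}

\begin{proof}
Let $t_{ij} \in \cF_4 \cap \m$ be the unique lift of $x_{(ij)}$, and put $N := \binom n2$. By the PBW theorem and \eqref{e:dims},
$$
\dim\cF_8 = 1 + N + \tbinom n3 + 2\tbinom n4 + \tbinom{N+1}2, \qquad\text{where } \tbinom{N+1}2 = N + 3\tbinom n3 + 3\tbinom n4.
$$
The degree 2 part of $S(T)$ has a basis indexed by the orbits of $c$ on ordered pairs of transpositions. There are
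$N + 2\binom n3 + 3\binom n4$ of these. By Theorem~\ref{T:main} this is $\dim \m^2/\m^3$. As $\cF_8$ maps onto $\cW/\m^3$, we obtain
\begin{equation} \label{e:count}
\dim(\cF_8 \cap \m^3) = 2\tbinom n3 + 2\tbinom n4.
\end{equation}

The commutators $[t_{ab},[t_{ij},t_{kl}]]$ lie in $\cF_8 \cap \m^3$, and we claim that they span it. Consider their images in
$\m^3/\m^4 \subseteq S(T)$. The relations \eqref{e:braided} preserve the set of indices occurring in a monomial, so $S(T)$ is a direct sum of
subspaces indexed by subsets of $\{1,\dots,n\}$. Under the homomorphism $S(T) \to \C S_n$ given by $x_s \mapsto s$, we have
$$
[x_{(12)},[x_{(12)},x_{(23)}]] \mapsto 2(23) - 2(13),
$$
while $[x_{(12)},[x_{(23)},x_{(34)}]]$ maps to a signed sum of exactly four of the six 4-cycles on $\{1,2,3,4\}$.
Neither image spans a line stable under permutations of its indices. So each subset of size 3 or 4 contributes at least
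2 to the dimension of the span. The claim now follows from \eqref{e:count}.

The elements $t_{ij}t_{jk} - t_{ik}t_{ij}$ lie in $\cF_8 \cap \m^3$, so by the claim they vanish in $\cW^{\ab}$. Hence $x_{(ij)} \mapsto t_{ij}$
defines an equivariant surjection $S(T)^{\ab} \to \cW^{\ab}$. By Theorem~\ref{T:main}, it is bijective modulo each power of the ideal generated by $T$.
As $S(T)^{\ab}$ is graded, these powers intersect in zero, so the map is injective.
\end{proof}

\section{The scheme of 1-dimensional representations} \label{S:scheme}

We return to an arbitrary orbit. The algebra $A := S(T)^{\ab}$ is the quotient of $\Sym T$ by the relations
\begin{equation} \label{e:ab}
x\,(y - g(y)) = 0 \qquad (x \in T_g,\ y \in T).
\end{equation}
A functional $\xi\in T^*$ satisfies these if and only if it is fixed by each $g$ with $\xi(T_g) \ne 0$.
So the zero set is $\bigcup_K L_K$.

\begin{Proposition} \label{P:reduced}
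In the setting of Theorem~\ref{T:main}, the algebra $A$ is reduced.
\end{Proposition}

\begin{proof}
Suppose first that $\bG$ is abelian, and choose a basis of $T$ consisting of homogeneous eigenvectors. The relations \eqref{e:ab} are then
products of two basis vectors. These vectors are distinct, because $g$ acts trivially on $T_g$. So the ideal is generated by squarefree monomials and is radical.

Otherwise $\bG$ is $S_3$, $S_4$ or $S_5$. The last two occur only for $F_4(a_3)$ and $E_8(a_7)$ with $\bG = \Gamma$, and then $T$ is given by
Proposition~\ref{P:transp}. In $S_3$ the centralizer of any $g \neq 1$ is $\langle g\rangle$, which acts trivially on $T_g$.
So in all cases $\bigoplus_{g \ne 1} T_g$ has a homogeneous basis $\cX$ permuted by $\bG$, each orbit being a copy of a conjugacy class.
For a monomial $u$ in $\cX$, let $K(u)$ be the subgroup generated by the degrees of its factors. By \eqref{e:ab}, we may apply the degree
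of one factor to another factor without changing $u$ in $A$. We prove the following.
\begin{itemize}
\item[$(*)$] If $K(u) = K(v) = K$, and $u$ and $v$ have equally many factors in each $K$-orbit on $\cX$, then $u = v$ in $A$.
\end{itemize}

Let $\bG = S_3$. If $K$ is cyclic, then it fixes all the factors and there is nothing to prove. So let $K = S_3$.
Suppose that some factor has a 3-cycle as its degree. Using it, we can move each factor of transposition degree freely in its orbit. Using one of the latter, we can move each
factor of 3-cycle degree freely. Suppose instead that all degrees are transpositions. We can arrange that the first two are distinct.
Moves between these two factors connect all six ordered pairs of distinct transpositions, and any such pair moves the other factors freely.
So $(*)$ holds.

Let $\bG = S_4$ or $S_5$, and view $u$ as a graph with multiple edges. A move replaces a pair of edges $ij$, $jk$ by $ij$, $ik$.
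The $K$-orbits in question correspond to the connected components that have an edge. So it suffices to show that two connected graphs with the same vertices and the
same number of edges are related by moves. Fix a vertex $i$. If some edge avoids $i$, then there is such an edge $jk$ with $j$ adjacent to $i$, and we replace it by $ik$.
So we may assume that all edges contain $i$. The moves $(ij,ij,ik) \to (ij,jk,ik) \to (ij,ik,ik)$ then redistribute the multiplicities at will.
This proves $(*)$.

Let $A_K$ be the span of the subspaces $u \cdot \Sym T_1$ with $K(u) = K$, so that $A = \sum_K A_K$. For such $u$ we have
$u(y - g(y)) = 0$ for all $y \in T_1$ and $g \in K$. Now $\C[L_K]$ is a polynomial ring on the $K$-coinvariants of $T_1$ together with one variable for
each $K$-orbit of elements of $\cX$ with degree in $K$. So $(*)$ shows that restriction to $L_K$ is injective on $A_K$. It is zero on $A_{K'}$ unless $K' \subseteq K$.
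If $\sum_K a_K$, with $a_K \in A_K$, vanishes on every $L_K$, then induction on $|K|$ gives $a_K = 0$ for all $K$. Hence $A$ is reduced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:reduced}]
By Theorem~\ref{T:main}, the completed local ring of $\cE$ at $V$ is the completion of $A$ at the origin. So the description of the formal
neighbourhood follows from Proposition~\ref{P:reduced}. The isomorphism is equivariant, and the fixed scheme of $\bG$ in $\operatorname{Spec} A$ is the
linear space $L_{\bG}$. So $\cE^\Gamma$ is smooth at $V$.

Since $(T_g)^* \subseteq L_{\langle g\rangle}$, the point $V$ is isolated if and only if $T = 0$.
Finally, $J/J^2 \in \cH_1$ and $(J/J^2)_\dagger = T$. So $T = 0$ if and only if $J = J^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Sn}]
The description of $T$ follows from Lemma~\ref{L:unipotent} and Proposition~\ref{P:transp}. The presentation follows from Proposition~\ref{P:global} and
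\eqref{e:ab}, and reducedness from Proposition~\ref{P:reduced}.

The equations say that if $t_{ij} \ne 0$, then $t_{ik} = t_{jk}$ for all $k\ne i,j$. So the pairs with $t_{ij} \ne 0$ form a disjoint union of complete graphs,
and $t_{ij}$ is constant on each of them. Each set partition therefore gives a linear subspace of $\cE$, with one coordinate for each block that is not a singleton,
and these subspaces cover $\cE$. Two of them meet in the subspace given by their common blocks.
Hence the maximal ones come from the partitions with at most one singleton.
\end{proof}

\end{document}
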